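\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Der}{\operatorname{Der}}

\begin{document}

\title{An Exact Criterion for $S$-Expansion involving Resonance and Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient criterion for a Lie (super)algebra to be reachable from another one by successive $S$-expansions with resonance and reduction. No partition into subspaces and no identification of generators is assumed. Two steps always suffice, and the semigroups can be taken from one explicit family. The criterion is a finite set of rank conditions. It covers every starting (super)algebra when the target is a semidirect sum of a semisimple Lie algebra and a nilpotent ideal, and every target Lie algebra when the starting algebra is semisimple or, more generally, splittable.

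We also prove that every contraction of a Lie algebra is reachable, and that three is the only dimension in which all solvable Lie algebras are reachable from semisimple ones of the same dimension. This answers questions of Nesterenko. Finally, the two D'Auria-Fr\'e superalgebras of $D=11$ supergravity are reachable from $osp(32|n)$ if and only if $n\geq 11$.
\end{abstract}

\section{Introduction}

The expansion method \cite{Hatsuda,Azca} produces new Lie (super)algebras from a given one. In its semigroup version \cite{IRS}, one multiplies the generators of a starting algebra $\G$ by the elements of a finite abelian semigroup $S$, and then extracts a smaller algebra by \textit{resonance} and \textit{reduction}. The procedure is widely used to construct (super)gravity theories (see, for example, Refs. \cite{GRCS,Concha}).

The inverse problem asks whether a given target $\Hh$ can be obtained in this way, and with which semigroup. Caroca et al. \cite{CKMN} treated the Bianchi algebras, and Andrianopoli et al. \cite{AMNT} found necessary conditions, such as the preservation of solvability. Ipinza, Lingua, Pe\~nafiel and Ravera \cite{ILPR} proposed a general analytic method, which is our starting point. It requires partitions of $\G$ and $\Hh$ into equally many subspaces, with dimensions in integer ratios, and an identification of the generators. The multiplication table is then read off from the brackets and tested for associativity. Inostroza et al. \cite{Java1,Java2} automated the completion of such tables.

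A failure of these searches does not exclude other partitions, other bases, or repeated expansions. Moreover, matching the dimensions and the pattern of nonzero brackets does not ensure that the target has been reached, as Subsection \ref{DFsec} shows. To our knowledge, three problems posed by Nesterenko \cite{Nest} have also remained open. She asked whether every contraction can be obtained by $S$-expansion. She conjectured that certain three-dimensional solvable algebras cannot be obtained from the simple ones. She also asked whether the solvable algebras of a fixed dimension arise from semisimple algebras of that dimension, a question repeated in \cite{Java1,Java2}.

Here we study the relation generated by the operations of \cite{IRS}, and obtain the following results.
\begin{itemize}
\item Any chain of expansions can be replaced by two steps with explicit semigroups (Theorem \ref{T1}). One step is not enough in general.
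\item For the classes of algebras named in the abstract, a chain exists if and only if finitely many rank conditions hold (Theorem \ref{T2}). The proof constructs the expansion, and the problem is decidable.
\item Every contraction of a Lie algebra is obtained (Theorem \ref{T3}). The other two problems of \cite{Nest} are settled in Subsection \ref{solv}.
\item No chain leads from $osp(32|1)$ to the D'Auria-Fr\'e superalgebras, but there is one from $osp(32|11)$, and $11$ is the least possible value (Theorem \ref{T4}).
\end{itemize}

The idea of comparing algebras through their identities goes back to Birkhoff \cite{Birkhoff} (see also \cite{Bahturin}). His theorem uses infinite direct powers and identities of all degrees, whereas we need finite semigroups and a finite test. Free Lie (super)algebras generated by translations or supercharges were used in this area in \cite{GK,GKP}. We also use the splitting construction of Malcev \cite{Malcev}. Standard Lie theory is taken from \cite{Bourbaki}.

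Section \ref{Review} recalls the definitions. The criterion is derived in Section \ref{Method} and applied in Section \ref{Examples}. Section \ref{Comments} discusses its limits. The proofs of the auxiliary lemmas and the spinor calculations are in the Appendices.

\section{Review of $S$-expansion, resonance, and reduction}\label{Review}

Starting and target (super)algebras are finite-dimensional over $\K=\R$ or $\C$. Subspaces are graded, linear maps preserve parity, and $\G_{\bar 0}$ is the even part of $\G$. The letter $A$ denotes a finite-dimensional commutative associative algebra with unit, and $A\otimes\G$ has the bracket $[a\otimes x,b\otimes y]=ab\otimes[x,y]$. A \textit{subquotient} is a quotient $K/J$ of a subalgebra $K$ by an ideal $J$ of $K$.

\subsection{Expanded, reduced, and resonant algebras}

We follow Ref. \cite{IRS}. The \textit{$S$-expansion} of $\G$ is $\K[S]\otimes\G$, where $\K[S]$ is the algebra with basis $S$. If an algebra decomposes as $\check V\oplus\hat V$ with $[\check V,\hat V]\subset\hat V$, then $\check V$ with the projected bracket is a \textit{reduced algebra}.

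Let $\G=\bigoplus_pV_p$, with $[V_p,V_q]\subset\bigoplus_{r\in i_{(p,q)}}V_r$. A decomposition $S=\bigcup_pS_p$ is \textit{resonant} if
\begin{equation}\label{res}
S_p\cdot S_q\subset\bigcap_{r\in i_{(p,q)}}S_r .
\end{equation}
Then $\bigoplus_pS_p\otimes V_p$ is a subalgebra of the expansion. If also $S_p=\check S_p\sqcup\hat S_p$ and
\begin{equation}\label{red}
\check S_p\cdot\hat S_q\subset\bigcap_{r\in i_{(p,q)}}\hat S_r ,
\end{equation}
then $\bigoplus_p\check S_p\otimes V_p$ is a reduced algebra of this subalgebra. We call the passage from $\G$ to this reduced algebra a \textit{step}. When $S$ has a zero element $0_S$, the choice $\hat S_p=\{0_S\}$ gives the \textit{$0_S$-resonant-reduction}. With the trivial partition of $\G$, it gives the \textit{$0_S$-reduced expansion}.

We shall use the semigroups
\begin{equation}
S^{(c,m)}=\{\lambda_{a,b}\;:\;0\le a\le c,\ b\in\Z_m\}\cup\{0_S\},
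\end{equation}
with multiplication law
\begin{equation}\label{table}
\lambda_{a,b}\,\lambda_{a',b'}=
\begin{cases}\lambda_{a+a',\,b+b'},& a+a'\le c,\\ 0_S,& a+a'>c.\end{cases}
\end{equation}
For $m=1$ this is the usual semigroup $S_E^{(c)}$. The $0_S$-reduced expansion of $\G$ by $S^{(c,m)}$ is
\begin{equation}
\G^{(c,m)}=\K[t]/(t^{c+1})\otimes\K[\Z_m]\otimes\G .
\end{equation}

\subsection{Reachable algebras}

We say that $\Hh$ is \textit{reachable} from $\G$, and write $\Hh\preceq\G$, if a finite sequence of $S$-expansions, passages to subalgebras, and reductions leads from $\G$ to an algebra isomorphic to $\Hh$. Arbitrary subalgebras are allowed, as in \cite{Nest}. Theorem \ref{T1} shows that allowing only steps, in the sense of (\ref{res}) and (\ref{red}), gives the same relation.

\section{Theoretical construction of the criterion}\label{Method}

\subsection{A universal family of semigroups}

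We first eliminate the search over multiplication tables.

\begin{teo}\label{T1}
For Lie (super)algebras $\G$ and $\Hh$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\Hh\preceq\G$;
\item[(b)] $\Hh$ is a subquotient of $A\otimes\G$ for some $A$;
\item[(c)] $\Hh$ is a subquotient of some $\G^{(c,m)}$;
\item[(d)] $\Hh$ is obtained from $\G$ in two steps, the first with some $S^{(c,m)}$ and the second with $S_E^{(0)}=\{\lambda_0,0_S\}$.
\end{enumerate}
For real algebras, $\Hh\preceq\G$ if and only if $\Hh_\C\preceq\G_\C$.
\end{teo}

\begin{proof}
(a)$\Rightarrow$(b). Every reduced algebra is a subquotient. Indeed, $K=\{x:[x,\hat V]\subset\hat V\}$ is a subalgebra containing $\check V$. Hence $K=\check V\oplus(K\cap\hat V)$, the second summand is an ideal of $K$, and the quotient is the reduced algebra. Next, if $K/J$ is a subquotient of $A\otimes\G$, then $\K[S]\otimes(K/J)$ is a subquotient of $\K[S]\otimes A\otimes\G$, and a unit may be adjoined to $\K[S]\otimes A$. So all three operations preserve (b).

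(b)$\Rightarrow$(c). Let $\K=\C$. For $r$ and $c$ large, each local summand of $A$ is a quotient of $B=\C[x_1,\dots,x_r]/(x_1,\dots,x_r)^{c+1}$. Choose $v_1,\dots,v_m\in\C^r$ so that no nonzero homogeneous polynomial of degree at most $c$ vanishes at all of them. Then $p\mapsto(p(tv_1),\dots,p(tv_m))$ embeds $B$ in $\C[t]/(t^{c+1})\otimes\C^m$. Taking the sum over the local summands, and using $\C^m\cong\C[\Z_m]$, gives (c). If $\K=\R$, we embed $A$ in $A_\C$ and use $\R[\Z_{2m+1}]\cong\R\oplus\C^m$.

(c)$\Rightarrow$(d). The first step produces $\G^{(c,m)}$. Let $\Hh=K/J$, and write $\G^{(c,m)}=V_0\oplus V_1\oplus V_2$ with $V_1=J$ and $V_0\oplus V_1=K$. Take
\begin{equation}
S_0=S_1=\{\lambda_0,0_S\},\quad S_2=\{0_S\},\quad \check S_0=\{\lambda_0\},\quad\check S_1=\check S_2=\emptyset .
\end{equation}
Condition (\ref{res}) holds because $K$ is a subalgebra, and (\ref{red}) holds because $J$ is an ideal of $K$. The resulting algebra is $K/J$.

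(d)$\Rightarrow$(a) is immediate.

Finally, a real subquotient can be complexified. Conversely, let $\Hh_\C$ be a subquotient of $A\otimes_\C\G_\C=A\otimes_\R\G$. Regarding $A$ as a real algebra, we see that $\Hh\subset\Hh_\C$ satisfies (b).
\end{proof}

In the rest of this section we may therefore work over $\C$.

\subsection{The standard form of the target}

We say that $\Hh=\Rr\ltimes\N$ is in \textit{standard form} if $\N$ is a nilpotent ideal and $\Rr$ is an even subalgebra acting faithfully and completely reducibly on $\Hh$. Then $\Rr=\Ll\oplus\T$, where $\Ll$ is semisimple and the centre $\T$ acts diagonalizably. For the Poincar\'e, Maxwell, $M$- and D'Auria-Fr\'e algebras, $\Rr$ is the Lorentz algebra.

We call $\G$ \textit{splittable} if, for every even $x$, the semisimple part of the operator $\ad x$ on $\G$ equals $\ad s$ for some even $s$. Semisimple Lie algebras, nilpotent algebras, the Lie algebras of linear algebraic groups, and the orthosymplectic superalgebras are splittable.

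The next two lemmas are proved in Appendix \ref{AppA}. The first shows that, for a splittable starting algebra, every target Lie algebra can be put in standard form.

\begin{lem}\label{Lsplit}
Suppose that the odd part of $\Hh$ lies in a nilpotent ideal, as it does for every ordinary Lie algebra. By adjoining derivations to $\Hh$ one can construct an algebra $\widehat\Hh$ in standard form such that, for every splittable $\G$, we have $\Hh\preceq\G$ if and only if $\widehat\Hh\preceq\G$.
\end{lem}

The second shows that the action of $\Rr$ never needs to be expanded.

\begin{lem}\label{Llift}
Let $\Hh=\Rr\ltimes\N$ be in standard form, and suppose that $\Rr$ is semisimple or $\G$ is splittable. Let $\Hh=K/J$ with $K\subset\bigoplus_jA_j\otimes\G$, where each $A_j$ is local. After applying an automorphism of $\bigoplus_jA_j\otimes\G$, one can find homomorphisms $\rho_j:\Rr\to\G_{\bar0}$ such that the action $\bigoplus_j1\otimes\ad\rho_j$ of $\Rr$ is completely reducible, preserves $K$ and $J$, and induces the adjoint action on $\Hh$.
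\end{lem}

\subsection{The rank criterion}

Let $\Hh=\Rr\ltimes\N\ne0$ be in standard form, and let all brackets of $c+1$ elements of $\N$ vanish. Take any $\Rr$-submodule $U$ complementary to $[\N,\N]$ in $\N$. It generates $\N$. For $n\ge1$, let $\F_n$ be the part of degree $n$ of the free Lie (super)algebra on $U$, and put $\F_0=\Rr$. Then $\F=\bigoplus_{n\ge0}\F_n$ is a graded Lie (super)algebra. The inclusions of $\Rr$ and $U$ define a surjection
\begin{equation}
\ev:\F\longrightarrow\Hh ,
\end{equation}
which vanishes on $\F_n$ for $n>c$.

A \textit{probe} consists of a homomorphism $\rho:\Rr\to\G_{\bar0}$ that makes $\G$ a completely reducible module, and a linear map $\varphi:U\to\G$ such that
\begin{equation}\label{probe}
\varphi([r,u])=[\rho(r),\varphi(u)],\qquad r\in\Rr,\ u\in U .
\end{equation}
No bracket of $\N$ is imposed, so for fixed $\rho$ the maps $\varphi$ form a vector space $Y_\rho$. Each probe extends to a homomorphism $\Phi:\F\to\G$. Define
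\begin{equation}
I_n=\{f\in\F_n\;:\;\Phi(f)=0\text{ for every probe }\Phi\}.
\end{equation}

\begin{teo}\label{T2}
Suppose that $\Rr$ is semisimple or $\G$ is splittable. Then
\begin{equation}\label{crit}
\Hh\preceq\G\quad\Longleftrightarrow\quad\ev(I_n)=0\ \text{ for }n=0,1,\dots,c .
\end{equation}
In that case $\Hh$ is reached with the semigroup $S^{(c,m)}$, for some $m\le\sum_{n=0}^c\dim\F_n$, followed by $S_E^{(0)}$.
\end{teo}

\begin{proof}
\textit{Sufficiency.} Select probes one at a time, each lowering the dimension of the common kernel in some $\F_n$ with $n\le c$. This gives probes $\Phi_1,\dots,\Phi_m$, with $m\le\sum_{n\le c}\dim\F_n$, whose common kernel in $\F_n$ is $I_n$ for all $n\le c$. Define
\begin{equation}\label{Psi}
\Psi:\F\to\C[t]/(t^{c+1})\otimes\G^{\oplus m}\cong\G^{(c,m)},\qquad
\Psi(f)=t^n\big(\Phi_1(f),\dots,\Phi_m(f)\big)
\end{equation}
for $f\in\F_n$. This is a homomorphism, with kernel $\bigoplus_{n\le c}I_n\oplus\bigoplus_{n>c}\F_n$. By hypothesis, $\ev$ vanishes on this kernel. Hence $\Hh$ is a quotient of $\Psi(\F)$, and Theorem \ref{T1} applies.

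\textit{Necessity.} By Theorem \ref{T1}, we may assume that $\Hh=K/J$ is as in the conclusion of Lemma \ref{Llift}. Let $\pi:K\to\Hh$ be the projection.

An element of $I_0$ is annihilated by every $\rho_j$. It therefore acts trivially on $\Hh$, and it vanishes by faithfulness.

Now let $f\in I_n$ with $n\ge1$. Since $K$ is a completely reducible $\Rr$-module, there is an equivariant map $\psi:U\to K$ with $\pi\psi(u)=u$. Its $j$-th component belongs to $A_j\otimes Y_{\rho_j}$. The polynomial map $Y_{\rho_j}\to\G$, $\varphi\mapsto\Phi(f)$, vanishes identically. All its coefficients are then zero, so it also vanishes when the coordinates of $\varphi$ take values in $A_j$. Thus $f$, evaluated on the elements $\psi(u)$, is zero in $K$. Applying $\pi$ gives $\ev(f)=0$.
\end{proof}

To use the criterion, fix $\rho$, solve the linear equations (\ref{probe}), and expand $\Phi|_{\F_n}$ in the coordinates of $\varphi$. The coefficients are the rows of a matrix. Let $M_n$ be obtained by stacking these matrices for the various $\rho$. Finitely many $\rho$ suffice, because $\F_n$ is finite-dimensional. For semisimple $\Rr$, one takes a representative of each of the finitely many conjugacy classes \cite{Richardson}. Since $I_n=\ker M_n$, condition (\ref{crit}) reads
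\begin{equation}\label{rank}
\operatorname{rank}\begin{pmatrix}M_n\\ \ev|_{\F_n}\end{pmatrix}=\operatorname{rank}M_n,\qquad n=0,\dots,c .
\end{equation}
These conditions take the place of the system of dimension equations of \cite{ILPR}. No associativity test remains, since the table is always (\ref{table}).

When a single probe suffices, $\Psi(\F)=\bigoplus_{n\le c}t^n\,\Phi(\F_n)$. If the spaces $\Phi(\F_n)$ are nonzero sums of members of a decomposition $\G=\bigoplus_pV_p$, this algebra is the $0_S$-resonant-reduction by $S_E^{(c)}$ with
\begin{equation}\label{onestep}
S_p=\{\lambda_n: V_p\subset\Phi(\F_n)\}\cup\{0_S\}.
\end{equation}
Here (\ref{res}) follows from $[\F_a,\F_b]\subset\F_{a+b}$, with the sets $i_{(p,q)}$ taken minimal. In this case the method produces the resonant decomposition and the identification of generators.

\begin{cor}
For algebras whose structure constants are algebraic numbers, there is an algorithm deciding whether $\Hh\preceq\G$ in each of the following cases:
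\begin{enumerate}
\item[(i)] $\G$ is arbitrary, and $\Hh$ is a semidirect sum of a semisimple Lie algebra and a nilpotent ideal;
\item[(ii)] $\G$ is splittable, and the odd part of $\Hh$ lies in a nilpotent ideal.
\end{enumerate}
\end{cor}

\begin{proof}
The construction of Lemma \ref{Lsplit} is effective over the algebraic numbers, so we may assume that $\Hh$ is in standard form. Condition (\ref{crit}) says that there exist $\sum_{n\le c}\dim\F_n$ probes whose common kernel in each $\F_n$, $n\le c$, is annihilated by $\ev$. A probe is defined by polynomial equations and by the diagonalizability of $\ad\rho(\T)$. The condition is thus a first-order sentence about $\C$, which quantifier elimination decides.
\end{proof}

\subsection{A note on contractions}

A \textit{contraction} of $\G$ is an algebra with bracket $\lim_{\epsilon\to0}g_\epsilon^{-1}[g_\epsilon x,g_\epsilon y]$, where the $g_\epsilon$ are invertible linear maps. Generalized In\"on\"u-Wigner contractions are known to be $S$-expansions \cite{IRS}, but not every contraction is of that type \cite{Burde}. The following theorem answers the question raised in \cite{Nest}. It does not assume that $\G$ is splittable.

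\begin{teo}\label{T3}
(i) Every contraction of a real or complex Lie algebra $\G$ is reachable from $\G$.

(ii) Let $\G$ be a Lie superalgebra, and let $\Hh=\Rr\ltimes\N$ be in standard form with $\Rr$ semisimple. If $\Hh$ is a subquotient of a contraction of $\G$, then $\Hh\preceq\G$.
\end{teo}

\begin{proof}
We complexify. Put $\Oo=\C[[t]]$ and $k=\C((t))$, and write $\G(\Oo)$, $\G(k)$ for the extensions of scalars. A point in the closure of an orbit is the value at $t=0$ of a formal curve in that orbit \cite{GO}. Hence every contraction has the form $\Lambda/t\Lambda$, where $\Lambda$ is the $\Oo$-span of a basis $\{x_i\}$ of $\G(k)$ and is closed under the bracket.

(i) Let $\mathfrak n$ be the nilradical of $\G$, with $\mathfrak n^{e+1}=0$. By Lemma \ref{Lpoles} of Appendix \ref{AppB}, we may assume that all poles lie in $\mathfrak n$:
\begin{equation}
x_i=a_i+t^{-M}b_i,\qquad a_i\in\G(\Oo),\quad b_i\in\mathfrak n(\Oo).
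\end{equation}
Take $M\geq 1$ so large that also $t^M\G(\Oo)\subset t\Lambda$. Let
\begin{equation}
A=\C[t,s]/(t^{(e+1)M},\,s^{e+1}),\qquad X_i=a_i+s\,b_i\in A\otimes\G .
\end{equation}
For a Lie polynomial $f$ with complex coefficients we have $f(a+sb)=\sum_{j=0}^es^jf_j$, with $f_j\in\G(\Oo)$. There are no higher terms, because a bracket with more than $e$ entries in $\mathfrak n$ vanishes. If $f(X)=0$, each $f_j$ is divisible by $t^{(e+1)M}$, and therefore
\begin{equation}
f(x)=\sum_{j=0}^et^{-jM}f_j\in t^M\G(\Oo)\subset t\Lambda .
\end{equation}
So $X_i\mapsto x_i+t\Lambda$ defines a homomorphism from the subalgebra generated by the $X_i$ onto $\Lambda/t\Lambda$. Theorem \ref{T1} gives the claim.

(ii) Let $\Hh=K/J$ with $K\subset\Lambda/t\Lambda$. By Levi's theorem, $\Rr$ lifts to $K$, then successively to each $\Lambda/t^j\Lambda$, and so to $\Lambda$. By complete reducibility, $U$ lifts equivariantly in the same way. The two lifts solve, over the field $k$, the polynomial equations that define probes. An element $f\in I_n$ vanishes on all complex solutions. By the Nullstellensatz it vanishes on this solution too. Hence $\ev(f)=0$, and Theorem \ref{T2} applies.
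\end{proof}

\section{Examples of application}\label{Examples}

\subsection{The Bianchi algebras and other solvable algebras}\label{solv}

Let $\G$ be the real algebra $[X_1,X_2]=X_1$, which is a subalgebra of $sl(2,\R)$. Every three-dimensional real solvable algebra has the form $\R D\ltimes\R^2$, where $D$ acts by a matrix $B$. If $B$ is not scalar, let $\chi$ be its characteristic polynomial and put $A=\R[t]/(\chi)$. If $B$ is scalar, let $A=\R\oplus\R$ and let $t$ be that scalar. In both cases $B$ is similar to multiplication by $t$ on $A$. Since
\begin{equation}
[-t\otimes X_2,\,a\otimes X_1]=ta\otimes X_1 ,
\end{equation}
the given algebra is a subalgebra of $A\otimes\G$.

Thus all the Bianchi types I--VII are reachable from $\G$ and from $sl(2,\R)$, and by Theorem \ref{T1} also from $so(3)$. This disproves the conjecture of \cite{Nest} on the algebras $A_{3.2}$, $A_{3.4}^a$ and $A_{3.5}^b$.

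The example also shows that Theorem \ref{T1}(d) needs two steps. Any partition of $\G$ has an adapted basis in which $[X,Y]=aX+bY$, and rescaling makes $a,b\in\{0,1\}$. A single step then yields structure constants in $\{0,\pm1\}$, hence finitely many algebras in each dimension. Type VI is an infinite family. This agrees with the negative one-step results of \cite{CKMN}.

In higher dimensions the answer changes.

\begin{cor}
For every $n\ge4$ there is a solvable Lie algebra of dimension $n$ that is not reachable from any semisimple Lie algebra of dimension less than $2n-3$, and in particular from none of dimension $n$.
\end{cor}

\begin{proof}
Take the algebra with basis $D,x,y_1,\dots,y_{n-2}$ and nonzero brackets
\begin{equation}
[D,x]=x,\qquad[D,y_j]=jy_j,\qquad[x,y_j]=y_{j+1}\quad(j<n-2).
\end{equation}
It is in standard form, with $\Rr=\langle D\rangle$ and $U=\langle x,y_1\rangle$. The element $f=(\ad x)^{n-3}y_1$ of $\F_{n-2}$ has $\ev(f)\ne0$. If the algebra is reachable from a semisimple $\G$, Theorem \ref{T2} gives a probe with $\Phi(f)\ne0$. Then $\ad\rho(D)$ has the eigenvalues $1,\dots,n-2$, as well as $0$. By invariance of the Killing form, it also has their opposites. Hence $\dim\G\ge2n-3$.
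\end{proof}

\subsection{From the $AdS$ algebra to the Maxwell-type algebras}

Let $\G=so(d-1,2)=V_0\oplus V_1$, with $d\ge4$, $V_0=\langle J_{ab}\rangle$ and $V_1=\langle P_a\rangle$. Consider all real targets $\Hh=\Rr\ltimes\N$ in which $\Rr=so(d-1,1)$ and $\N$ is nilpotent of class exactly $c\geq1$, generated by one Lorentz vector $U$.

We determine the complex probes with $\varphi\ne0$. The module $U$ is irreducible and faithful, so $\varphi$ and $\rho$ are injective. It does not occur in $\Rr\cong\Lambda^2U$. Counting dimensions gives $\G=\rho(\Rr)\oplus\varphi(U)$, and $[\varphi(U),\varphi(U)]\subset\rho(\Rr)$. The two summands are orthogonal for the Killing form $\kappa$. On the first, $\kappa$ is fixed by the module structure. On the second, it is fixed up to a rescaling of $\varphi$. The identity
\begin{equation}
\kappa\big([\varphi(u),\varphi(v)],\rho(r)\big)=\kappa\big(\varphi(v),\varphi([r,u])\big)
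\end{equation}
then determines the remaining brackets. Up to automorphisms and rescaling, there is only the standard probe.

It follows that $\F_n/I_n$ is $V_0$ for even $n$ and $V_1$ for odd $n$. By (\ref{onestep}), $\Psi(\F)$ is the $0_S$-resonant-reduction by $S_E^{(c)}$ in which $S_0$ contains the even and $S_1$ the odd $\lambda_n$. This is the algebra $\mathfrak B_{c+2}$ of \cite{GRCS}.

By Theorem \ref{T2}, a reachable target is a quotient of $\mathfrak B_{c+2}$. Each factor $\N^n/\N^{n+1}$ of the lower central series, $1\le n\le c$, is a nonzero quotient of the irreducible real module $\F_n/I_n$. The dimensions therefore agree, and
\begin{equation}
\Hh\preceq so(d-1,2)\quad\Longleftrightarrow\quad\Hh\cong\mathfrak B_{c+2}.
\end{equation}
For $c=1,2$ we recover the Poincar\'e and Maxwell algebras, with the tables $S_E^{(1)}$ and $S_E^{(2)}$ found in \cite{ILPR}. The new statement is that no other target of this kind can be reached, with any semigroups.

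\subsection{From $osp(32|n)$ to the hidden superalgebras of $D=11$ supergravity}\label{DFsec}

By Theorem \ref{T1}, we may ignore real forms. Let $\Rr=so(11,\C)$, and let $\Delta=\C^{32}$ be its spinor module, with invariant symplectic form $\omega$. Write $\bar u=\omega(u,\cdot)$. The map $M(u,v)=u\bar v+v\bar u$ identifies the symmetric square of $\Delta$ with
\begin{equation}
sp(\Delta)=W_1\oplus W_2\oplus W_5 ,
\end{equation}
where $W_j$ is spanned by the gamma matrices of rank $j$. For $\mu=(\mu_1,\mu_2,\mu_5)\ne0$, define $\Hh_\mu=\Rr\ltimes\N_\mu$, where the nonzero brackets of $\N_\mu$ are
\begin{equation}
\{Q(u),Q(v)\}=Z(M(u,v)),\qquad[Z(M),Q(w)]=\mu_j\,Q'(Mw)\quad(M\in W_j).
\end{equation}
The components of $Z$ are $P_a$, $Z_{ab}$ and $Z_{a_1\dots a_5}$. This is the family of Refs. \cite{DF,Bandos}. In the notation of \cite{ADR}, $\mu\propto(E_1,2E_2,5!E_3)$, and the Jacobi identity $E_1+10E_2-6!E_3=0$ becomes
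\begin{equation}\label{plane}
\mu_1+5\mu_2-6\mu_5=0 .
\end{equation}
The two superalgebras of D'Auria and Fr\'e, which are the targets in \cite{ILPR}, have $(E_1,E_2,E_3)=(5,1,\frac1{48})$ and $(0,1,\frac1{72})$. Thus
\begin{equation}
\mu\propto(10,4,5)\qquad\text{and}\qquad\mu\propto(0,6,5).
\end{equation}

The member $\mu=(1,1,1)$ is the known expansion of $osp(32|1)$ by $S_E^{(3)}$ \cite{Bandos,IRS}. It is the only member that does not allow the supergravity three-form to be written in terms of one-forms \cite{Bandos}. Attempts to obtain the others by contraction gave negative results \cite{CFGPV,FIO,ADR}. Let $osp(32|n)$, $n\geq 1$, be the superalgebra with even part $sp(32)\oplus so(n)$.

\begin{teo}\label{T4}
Let $\mu\neq0$ satisfy (\ref{plane}). Then $\Hh_\mu\preceq osp(32|n)$ if and only if $\mu\propto(1,1,1)$ or $n\ge11$.
\end{teo}

\begin{proof}
Here $U=\Delta$ is odd and $c=3$. On $\F_3$, the map $\ev$ is
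\begin{equation}
\tau_\mu:\F_3\to\Delta,\qquad[\{u,v\},w]\mapsto\sum_j\mu_j\,M(u,v)_j\,w ,
\end{equation}
where $M_j$ is the component of $M$ in $W_j$. It depends linearly and injectively on $\mu$. Appendix \ref{AppC} establishes three facts.
\begin{enumerate}
\item For every $n\ge1$ there is a probe that is injective on $\F_0$, $\F_1$ and $\F_2$, and whose kernel on $\F_3$ is $\ker\tau_{(1,1,1)}$.
\item For $n\le10$, every probe vanishes on $\ker\tau_{(1,1,1)}$.
\item For $n\ge11$ there is a probe whose kernel on $\F_3$ is contained in $\ker\tau_{(-81,15,-1)}$.
\end{enumerate}
By the first fact, (\ref{crit}) reduces to $\tau_\mu(I_3)=0$. For $n\le10$ we have $I_3=\ker\tau_{(1,1,1)}$, so $\F_3/I_3\cong\Delta$. By Schur's lemma, the condition holds exactly when $\mu\propto(1,1,1)$. For $n\ge11$, both $\tau_{(1,1,1)}$ and $\tau_{(-81,15,-1)}$ vanish on $I_3$. These two vectors span the plane (\ref{plane}), so every $\tau_\mu$ vanishes on $I_3$.
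\end{proof}

Only two probes are used, so over $\C$ the whole family is reached from $osp(32|11)$ with the nine-element semigroup $S^{(3,2)}$, followed by $S_E^{(0)}$.

On the other hand, the table $S_E^{(3)}$ obtained in \cite{ILPR} reproduces the pattern of the D'Auria-Fr\'e brackets but not their coefficients, and no other semigroup, partition or basis can repair this. By Theorem \ref{T3}(ii), these superalgebras are not even subquotients of a contraction of a direct sum of copies of $osp(32|n)$, $n\le10$. This extends the result of \cite{FIO}, obtained by computer algebra for Weimar-Woods contractions of two copies of $osp(32|1)$.

\section{Comments and possible developments}\label{Comments}

We have replaced the search for partitions, identifications and associative tables by the rank conditions (\ref{rank}). When they hold, formula (\ref{Psi}) gives the expansion. When they fail, an element $f\in I_n$ with $\ev(f)\ne0$ excludes all chains of expansions at once.

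The results have two limits. First, the criterion decides whether a chain exists. It does not list all tables that realize the target in a single step, nor does it minimize the order of the semigroup. For those tasks the methods of \cite{ILPR,Java2} remain useful. Second, although Theorem \ref{T1} holds for all Lie superalgebras, the criterion does not cover targets whose odd part is not contained in the nilradical. For a starting algebra that is not splittable, it covers only targets with nilpotent radical. We do not know a finite test in the remaining cases.

It would also be interesting to know whether the relation with $osp(32|11)$ has a dynamical meaning for $D=11$ supergravity.

\appendix

\section{Detailed proofs of Lemmas \ref{Lsplit} and \ref{Llift}}\label{AppA}

We use the following standard facts \cite{Bourbaki}. The semisimple part of a derivation is a derivation, and it is a polynomial without constant term in that derivation. A Cartan subalgebra of a Lie algebra maps onto each abelian quotient. In a representation of a nilpotent Lie algebra, the semisimple parts of the operators commute and depend linearly on the element, since they act by the weights on the generalized weight spaces.

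The next lemma is a form of Mostow's conjugacy theorem \cite{Mostow}.

\begin{lem}\label{Lconst}
Let $A$ be local with maximal ideal $\mathfrak m$. Let $\delta$ be a completely reducible action of a reductive Lie algebra $\Rr=\Ll\oplus\T$ on $A\otimes\G$ by even $A$-linear derivations, and let $\bar\delta$ be the induced action on $\G$, modulo $\mathfrak m$. Then an automorphism of $A\otimes\G$ conjugates $\delta$ to $1\otimes\bar\delta$.
\end{lem}

\begin{proof}
Suppose that $\delta\equiv1\otimes\bar\delta$ modulo $\mathfrak m^j$, with $j\ge1$. The difference modulo $\mathfrak m^{j+1}$ is a one-cocycle $\gamma$ with values in the completely reducible module $W=(\mathfrak m^j/\mathfrak m^{j+1})\otimes\Der(\G)_{\bar0}$. For such a module, $H^1(\Rr,W)=\operatorname{Hom}(\T,W^\Rr)$, where $W^\Rr$ is the space of invariants \cite{HS}.

Conjugation by $\exp w$, with $w\in\mathfrak m^j\otimes\Der(\G)_{\bar0}$, changes $\gamma$ by an arbitrary coboundary. We may thus assume that $\gamma(\Ll)=0$ and $\gamma(\T)\subset W^\Rr$. For $z\in\T$, the equality $\delta(z)=1\otimes\bar\delta(z)+\gamma(z)$ is then a Jordan decomposition on $(A/\mathfrak m^{j+1})\otimes\G$. Since $\delta(z)$ is diagonalizable, $\gamma(z)=0$. As $\mathfrak m$ is nilpotent, induction on $j$ completes the proof.
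\end{proof}

Applying this to the semisimple part of a single operator $\ad x$, on each local summand, shows that \textit{$A\otimes\G$ is splittable whenever $\G$ is}.

\begin{proof}[Proof of Lemma \ref{Llift}]
Let $\pi:K\to\Hh$ be the projection. By Levi's theorem, $\Ll$ lifts to a subalgebra $\tilde\Ll\subset K_{\bar0}$. The even elements of $\pi^{-1}(\T)$ that commute with $\tilde\Ll$ form a subalgebra, which maps onto $\T$ by Weyl's theorem. So does any Cartan subalgebra $\mathfrak c$ of it. Choose a linear section $\sigma:\T\to\mathfrak c$.

For $z\in\T$, let $\delta(z)$ be the semisimple part of $\ad\sigma(z)$ on $\bigoplus_jA_j\otimes\G$. These derivations depend linearly on $z$ and commute. Being polynomials in $\ad\sigma(z)$, they are linear over $\bigoplus_jA_j$, annihilate $\tilde\Ll$, and preserve $K$ and $J$. On $\Hh$, the operator $\delta(z)$ induces the semisimple part of $\ad z$, which is $\ad z$ itself. Together with $\ad\tilde\Ll$, they define a completely reducible action $\delta$ of $\Rr$. By Lemma \ref{Lconst}, it is conjugate to $\bigoplus_j1\otimes\bar\delta_j$.

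It remains to write $\bar\delta_j=\ad\rho_j$. On $\Ll$, let $\rho_j$ be the reduction of $\tilde\Ll$ modulo the maximal ideal of $A_j$. If $\T\ne0$, then $\G$ is splittable. Each $\bar\delta_j(z)$ is the semisimple part of an inner derivation, so we can choose $\rho_j(z)$ linearly in $z$ with $\ad\rho_j(z)=\bar\delta_j(z)$. This element commutes with $\rho_j(\Ll)$. The bracket $[\rho_j(z),\rho_j(z')]$ is central, so $(\ad\rho_j(z))^2\rho_j(z')=0$. Since $\ad\rho_j(z)$ is diagonalizable, the bracket vanishes. Hence $\rho_j$ is a homomorphism.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lsplit}]
The construction is Malcev's splitting \cite{Malcev}. Let $E$ be the direct sum of the composition factors of the adjoint module $\Hh$. The kernel of the action on $E$ is the largest nilpotent ideal, so it contains the odd part. The image is an ordinary Lie algebra with a faithful completely reducible module. It therefore equals $\mathfrak s\oplus\mathfrak z$, where $\mathfrak s$ is semisimple and $\mathfrak z$ acts by scalars on each factor.

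Lift $\mathfrak s$ to $\Ll\subset\Hh_{\bar0}$. The centralizer of $\Ll$ in $\Hh_{\bar0}$ maps onto $\mathfrak z$. In a Cartan subalgebra of this centralizer, choose $x_1,\dots,x_r$ lifting a basis of $\mathfrak z$. Let $D_i$ be the semisimple part of $\ad x_i$. The $D_i$ commute, annihilate $\Ll$ and all the $x_j$, preserve every ideal, and act on $E$ as the $x_i$ do.

Put $\T=\langle D_1,\dots,D_r\rangle$ and $\widehat\Hh=\T\ltimes\Hh$. The subalgebra $\Rr=\Ll\oplus\T$ acts completely reducibly on $\widehat\Hh$ and maps isomorphically onto $\mathfrak s\oplus\mathfrak z$. The kernel $\N$ of the action of $\widehat\Hh$ on $E$ is thus an ideal complementary to $\Rr$. It is nilpotent, because it lowers the composition series of $\Hh$ and $[\widehat\Hh,\widehat\Hh]\subset\Hh$. So $\widehat\Hh$ is in standard form.

Since $\Hh\subset\widehat\Hh$, we need only show that $\Hh\preceq\G$ implies $\widehat\Hh\preceq\G$, and we may assume $r\geq1$. Write $\Hh=K/J$ with $K\subset A\otimes\G$, and lift $x_1$ to an even $\tilde x\in K$. As $A\otimes\G$ is splittable, the semisimple part of $\ad\tilde x$ is $\ad s$ for some even $s$. The element $s$ normalizes $K$ and $J$ and induces $D_1$ on $\Hh$. For any nonzero even $g\in\G$, the subalgebra
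\begin{equation}
(K\oplus0)+\C\,(s,g)\subset(A\oplus\C)\otimes\G
\end{equation}
has quotient $\C D_1\ltimes\Hh$ by $J\oplus0$. On this new algebra, the semisimple part of $\ad x_2$ is $D_2$ extended by zero. Repeating the argument $r$ times gives $\widehat\Hh\preceq\G$.
\end{proof}

\section{Detailed argument for the poles of a contraction}\label{AppB}

We keep the notation of Theorem \ref{T3}. We use the following known consequence of Bruhat-Tits theory \cite{Tits,Serre}. \textit{Let $\Gamma$ be a complex adjoint semisimple group. A subgroup of $\Gamma(k)$ that preserves a lattice in the Lie algebra is conjugate, over $\C((t^{1/q}))$ for some $q$, to a subgroup of $\Gamma(\C[[t^{1/q}]])$.} Indeed, such a subgroup is bounded, so it fixes the barycentre of a facet of the building. That point has rational coordinates in an apartment, and becomes conjugate to the origin after a ramified extension.

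\begin{lem}\label{Lpoles}
Let $\G$ be a complex Lie algebra with nilradical $\mathfrak n$, and let $\Lambda\subset\G(k)$ be a lattice closed under the bracket. After adjoining a root of $t$ and applying an automorphism of $\G(k)$, we have $\Lambda\subset\G(\Oo)+\mathfrak n(k)$.
\end{lem}

Neither operation changes $\Lambda/t\Lambda$, once the root is renamed $t$.

\begin{proof}
As in Appendix \ref{AppA}, $\G/\mathfrak n=\mathfrak s\oplus\mathfrak z$. The centre $\mathfrak z$ acts on each composition factor $W$ of $\G$ by a weight $\alpha_W$, and these weights span $\mathfrak z^*$.

Let $x\in\Lambda$, with component $x_{\mathfrak z}$ in $\mathfrak z(k)$. The eigenvalues of $\ad x$ are integral over $\Oo$, because $\ad x$ preserves $\Lambda$. Its trace on $W(k)$, which is $(\dim W)\,\alpha_W(x_{\mathfrak z})$, therefore lies in $\Oo$. Hence $x_{\mathfrak z}\in\mathfrak z(\Oo)$.

Let $\Lambda'$ be the projection of $\Lambda$ to $\mathfrak s(k)$. It is again a lattice closed under the bracket. For $y\in\Lambda'$ and $\zeta\in\C$, the exponential $\exp(\zeta\ad y)$ is defined on each finite-dimensional algebra $\Lambda'/t^j\Lambda'$. In the limit it gives an automorphism of $\mathfrak s(k)$ preserving $\Lambda'$, whose Laurent coefficients are entire functions of $\zeta$. This one-parameter group is divisible, and the adjoint group $\Gamma$ has finite index in $\operatorname{Aut}\mathfrak s$. So it lies in $\Gamma(k)$.

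Apply the quoted result to the stabilizer of $\Lambda'$ in $\Gamma(k)$. After adjoining a root of $t$, we find $g$ such that no $g\exp(\zeta\ad y)g^{-1}$ has a pole. Differentiating at $\zeta=0$ shows that $\ad(gy)$ has no pole. As $\ad$ is injective on $\mathfrak s$, we get $g\Lambda'\subset\mathfrak s(\Oo)$.

After adjoining a further root of $t$, the element $g$ lifts to the simply connected cover of $\Gamma$. This group acts on $\G$ through a Levi subalgebra, preserves $\mathfrak n$, and acts trivially on $\mathfrak z$. The lift is the required automorphism.
\end{proof}

\section{Detailed calculations for $osp(32|n)$}\label{AppC}

Let $e_1,\dots,e_n$ be an orthonormal basis of $\C^n$. The odd part of $osp(32|n)$ consists of the linear maps $X:\C^n\to\C^{32}$. Put $X^\dagger v=\sum_a\omega(Xe_a,v)\,e_a$. In the defining representation, $\{X,Y\}$ has the components $XY^\dagger+YX^\dagger\in sp(32)$ and $X^\dagger Y+Y^\dagger X\in so(n)$, and
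\begin{equation}\label{triple}
[\{X,Y\},Z]=(XY^\dagger+YX^\dagger)Z-Z(X^\dagger Y+Y^\dagger X).
\end{equation}

\medskip\noindent\textit{Probes with trivial action on $\C^n$.}
Let $\rho$ act on $\C^{32}$ as on $\Delta$, and trivially on $\C^n$. The solutions of (\ref{probe}) are $\varphi(u)=u\,\ell^T$, with $\ell\in\C^n$. The $so(n)$ component of $\{\varphi(u),\varphi(v)\}$ is $(\omega(u,v)+\omega(v,u))\,\ell\ell^T=0$. Hence
\begin{equation}\label{first}
\begin{aligned}
\{\varphi(u),\varphi(v)\}&=(\ell^T\ell)\,M(u,v),\\
[\{\varphi(u),\varphi(v)\},\varphi(w)]&=(\ell^T\ell)\,\varphi\big(M(u,v)w\big).
\end{aligned}
\end{equation}
Taking $\ell=e_1$ gives the first fact used in Theorem \ref{T4}.

If $n\le10$, every homomorphism $so(11)\to so(n)$ is zero, by simplicity and dimension. A nonzero $\varphi$ then forces $\C^{32}\cong\Delta$, and the invariant symplectic form on $\Delta$ is unique up to scale. Every probe with $\varphi\ne0$ is therefore of the type just described, and (\ref{first}) gives the second fact.

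\medskip\noindent\textit{The vector-spinor probe.}
It is enough to treat $n=11$, since $osp(32|11)\subset osp(32|n)$ for $n\geq11$. Let $\rho$ act on $\C^{32}$ as on $\Delta$, and on $\C^{11}$ as on a vector. Take gamma matrices with $\Gamma_a\Gamma_b+\Gamma_b\Gamma_a=2\delta_{ab}$, and define the equivariant map
\begin{equation}
\varphi(u)\,e_a=\Gamma_au .
\end{equation}
Since $\Gamma_a\in sp(\Delta)$, we have $\varphi(u)^\dagger=-\sum_ae_a\,\bar u\,\Gamma_a$. Put $M=M(u,v)$ and $T=[\{\varphi(u),\varphi(v)\},\varphi(w)]$. Equation (\ref{triple}) gives
\begin{equation}
Te_b=-\sum_a\Gamma_aM\Gamma_a\Gamma_bw+\sum_a\tr(M\Gamma_a\Gamma_b)\,\Gamma_aw .
\end{equation}
Its gamma trace is
\begin{equation}\label{gtrace}
\sum_b\Gamma_bTe_b=\Big(-\sum_{a,b}\Gamma_b\Gamma_aM\Gamma_a\Gamma_b+\sum_{a,b}\tr(M\Gamma_a\Gamma_b)\,\Gamma_b\Gamma_a\Big)w .
\end{equation}

For $M\in W_j$ we have $\sum_a\Gamma_aM\Gamma_a=(-1)^j(11-2j)M$. The first term in (\ref{gtrace}) is thus $-81M$, $-49M$ and $-M$ for $j=1,2,5$. The trace in the second term vanishes for $j=1,5$. For $j=2$, take $M=\Gamma_1\Gamma_2$. Only $(a,b)=(1,2)$ and $(2,1)$ contribute, and each gives $32M$. By covariance, the second term is $64M$ on all of $W_2$. Altogether,
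\begin{equation}
\sum_b\Gamma_bTe_b=(-81M_1+15M_2-M_5)\,w .
\end{equation}
So $\tau_{(-81,15,-1)}$ factors through this probe, which is the third fact. As a check, $-81+5\cdot15+6=0$, in agreement with the Jacobi condition (\ref{plane}).

\end{document}
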